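# Total positivity makes extremal graphs learnable

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-dimensional guarantees for learning an extremal graphical model have required either that the graph be a tree or that the model be Hüsler–Reiss. We show that extremal total positivity (EMTP₂) can replace both assumptions. Consider any EMTP₂ model in dimension $d$ whose graph has maximum degree $\Delta$ and partial correlations at least $\kappa$ on its edges. The graph can be recovered exactly from $\kappa^{-O(\Delta)}+\kappa^{-O(1)}\log d$ exceedances, in time nearly quadratic in $d$. No parametric form, quantitative smoothness, incoherence or eigenvalue condition is needed. Both terms are necessary, up to the constants in the exponents. The key step is that the variogram alone confines the neighbours of each vertex to a list whose length does not depend on $d$. For EMTP₂ Hüsler–Reiss models and all MTP₂ Gaussians, we also show that stepwise regression attains the optimal sample size $\Theta(\kappa^{-2}\log d)$ in polynomial time.

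## 1. Introduction

### 1.1 Setting

Let $V=\{1,\dots,d\}$ with $d\ge3$. On exponential margins, a multivariate Pareto distribution is described by its exponent density $\lambda$ on $\mathbb R^d$, which satisfies
$$\lambda(y+t\mathbf 1)=e^{-t}\lambda(y),\qquad \int_{y_k>0}\lambda=1\quad(k\in V).$$
As usual, we assume that $\lambda$ is positive and continuous. The *extremal graph* $G$ of Engelke and Hitz [2] omits the edge $ij$ exactly when $\lambda$ is the product of a function free of $y_i$ and a function free of $y_j$. We write $N(i)$ for the neighbourhood of $i$.

By homogeneity, the EMTP₂ property of Röttger, Engelke and Zwiernik [1] says that $\lambda$ is MTP₂:
$$\lambda(x)\lambda(y)\le\lambda(x\wedge y)\lambda(x\vee y).$$
This class is infinite-dimensional. Up to normalization, it contains $\exp(-y_1-\sum_{ij\in G}U_{ij}(y_i-y_j))$ for every connected graph and all coercive convex $U_{ij}$. It also allows interactions of any order, as in the logistic and Dirichlet models.

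Fix a root $o\in V$. An *exceedance* is a sample from the density $\lambda$ on $\{y_o>0\}$. It has the form $W+E\mathbf 1$, where $W_o=0$ and $E$ is an independent standard exponential variable. The *variogram* is $\Gamma_{ij}=\operatorname{Var}(W_i-W_j)$.

For nonempty $S\subseteq V$, let $\mathcal F_S=\sigma(W_k-W_l:k,l\in S)$. For $i\notin S$, define the residual
$$r_i^S=W_i-W_k-\mathbb E[W_i-W_k\mid\mathcal F_S],$$
which does not depend on the choice of $k\in S$. The *partial correlation* is
$$\rho_{ij}=\operatorname{Corr}(r_i^R,r_j^R),\qquad R=V\setminus\{i,j\}.$$
For a Hüsler–Reiss model with precision matrix $\Theta$, it equals $-\Theta_{ij}/\sqrt{\Theta_{ii}\Theta_{jj}}$. In general its value may depend on $o$, but under EMTP₂ it is positive exactly on the edges of $G$ (Lemma 5).

Let $\mathcal M(d,\Delta,\kappa)$ be the class of **all** EMTP₂ models with maximum degree at most $\Delta$ and $\rho_{ij}\ge\kappa$ on every edge. Throughout, $\kappa,\delta\in(0,1/2]$, and $C,c$ denote positive universal constants that may change between occurrences.

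### 1.2 Previous results

The estimator of [1] is consistent for EMTP₂ Hüsler–Reiss models in fixed dimension. Its graph asymptotically contains $G$, with no bound on the number of false edges.

Engelke and Volgushev [3] recover extremal *trees* nonparametrically. Engelke, Lalancette and Volgushev [4] recover general graphs in high dimensions for *Hüsler–Reiss* models, under the conditions needed for $\ell_1$ methods. The later guarantees of Wan and Zhou and of Engelke and Taeb, discussed in [4], concern the same family. The survey [5] describes this division between nonparametric methods for simple graphs and parametric methods for general graphs.

Outside extremes, a consistent nonparametric graph estimator is given in [6]. Uniform guarantees require some structure, because conditional independence is untestable in general [7].

For MTP₂ Gaussians, Kelner, Koehler, Meka and Moitra [8] give a polynomial-time algorithm using $O(\Delta\kappa^{-2}\log(1/\kappa)\log d)$ samples. They attain the lower bound $\Omega(\kappa^{-2}\log d)$ of [9] only by a search that takes time $O(d^{\Delta+1})$.

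### 1.3 New results

Our main theorem covers exact exceedances and also raw data with unknown margins. For the latter, let $X$ have continuous margins $F_j$, and put $\xi_j=-\log(1-F_j(X_j))$. Write $|x|_T=\max_{k,l\in T}|x_k-x_l|$.

Let $B(q)$ be the infimum of all $B$ with the following property. For each $T$ with $|T|\le\Delta+1$, the law of $\xi$ given $\xi_o>-\log q$ can be coupled with $W$ so that $\mathbb P(|\xi-W|_T>B)\le B$. This measures the threshold bias of low-dimensional margins. It tends to zero as $q\to0$ whenever $X$ is in the domain of attraction of the model.

**Theorem 1 (nonparametric recovery).** There is an algorithm that takes $\kappa$, $\Delta$ and $n$ vectors, runs in time $\exp(\kappa^{-C})\,d^2\operatorname{poly}(n)$, and has the following guarantees for every model in $\mathcal M(d,\Delta,\kappa)$.

(a) Given $n\ge\kappa^{-C\Delta}+\kappa^{-C}\log(d/\delta)$ independent exceedances, it outputs $G$ with probability at least $1-\delta$.

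(b) Given $N$ independent copies of $X$, replace each entry by $-\log(\text{rank}/N)$, ranking each coordinate from the top. Keep the $n$ rows with the largest $X_o$. Put $\alpha=\kappa\min(1,\min_{k\ne l}\Gamma_{kl})$. If
$$B(n/N)\le\alpha^C\quad\text{and}\quad n\ge\kappa^{-C\Delta}+\alpha^{-C}\log(d/\delta),$$
then the algorithm applied to these rows outputs $G$ with probability at least $1-\delta$.

The maximum degree is automatically at most $C\kappa^{-4}$ (Lemma 7). So the edge strength is the only quantitative assumption on the model in (a).

The proof rests on the following structural result, which assumes neither sparsity nor a minimum edge strength. It gives a nonparametric form of the supergraph property in [1], with a dimension-free bound on the number of false neighbours.

**Theorem 2 (the variogram localizes the graph).** For every EMTP₂ model, any symmetric matrix $\hat\Gamma$ with $|\hat\Gamma_{kl}-\Gamma_{kl}|\le\kappa^C\Gamma_{kl}$ for all $k,l$ determines lists $L_i\subseteq V\setminus\{i\}$ such that
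$$\{j:\rho_{ij}\ge\kappa\}\subseteq L_i,\qquad |L_i|\le\exp(\kappa^{-C}).$$
The lists can be computed from $\hat\Gamma$ and $\kappa$ in time $\exp(\kappa^{-C})d^2$.

**Theorem 3 (lower bounds).** Suppose a procedure recovers $G$ from $n$ exceedances with probability at least $2/3$ throughout $\mathcal M(d,\Delta,\kappa)$.

(a) If $5\le\Delta\le d$ and $\kappa\le\Delta^{-C}$, then $n\ge\frac12\kappa^{-\Delta/30}$.

(b) If $\Delta\ge3$, $d\ge6$ and $\kappa\le1/3$, then $n\ge c\kappa^{-2}\log d$. This holds even if only Hüsler–Reiss models are considered.

For Hüsler–Reiss models we match (b) up to a constant factor. Let $Q(T)$ be the residual sum of squares when coordinate $i$ is regressed on the coordinates in $T$ and an intercept. *Stepwise regression at level $\tau$* starts from $T=\emptyset$ and repeats the following:

1. If deleting some variable increases $\log Q$ by at most $\tau$, delete one such variable.
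2. Otherwise, add the variable that decreases $\log Q$ the most, provided the decrease exceeds $2\tau$.
3. If neither move is available, stop.

**Theorem 4 (optimal recovery in polynomial time).** There are universal constants $C_1,C_2$ with the following property. Consider any nondegenerate MTP₂ Gaussian vector in $\mathbb R^d$ whose nonzero partial correlations are at least $\kappa$. Given $n\ge C_2\kappa^{-2}\log(d/\delta)$ samples, put $\tau=C_1\log(d/\delta)/n$. With probability at least $1-\delta$, for every $i$, stepwise regression stops after $O(n\log n)$ moves and returns exactly $N(i)$.

Consequently, the graph of any EMTP₂ Hüsler–Reiss model with edge partial correlations at least $\kappa$ can be recovered in polynomial time from $C\kappa^{-2}\log(d/\delta)$ exceedances.

Theorem 4 removes the factor $\Delta\log(1/\kappa)$ from the efficient algorithm of [8], and its procedure needs neither $\kappa$ nor $\Delta$. Theorem 1 is a result about sample and computational complexity. Its exponents are large, and we do not propose its algorithm as a practical method.

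### 1.4 Standard tools

We use the following published facts.

* **Total positivity [10].** Under an MTP₂ density, increasing functions have nonnegative covariance (the FKG inequality). Conditional laws are MTP₂ and are stochastically increasing in the conditioning values. Margins are MTP₂.
* **Log-concavity [11].** Log-concavity is preserved by linear maps, marginalization and conditioning. A real log-concave variable with variance $\sigma^2$ has density at most $1/\sigma$ and fourth central moment at most $C\sigma^4$.
* **The Lee–Vempala bound [12].** If $Z$ is log-concave with covariance matrix $A$, then for locally Lipschitz $f$,
$$\operatorname{Var}f(Z)\le C\|A\|_{\rm HS}\,\mathbb E|\nabla f(Z)|^2.\tag{1}$$

## 2. Regularity from total positivity

Call a positive continuous MTP₂ function $p$ on $\mathbb R^V$ a *field* if $p(w+t\mathbf 1)=p(w)$ and $p$ integrates to one over $\{w_k=0\}$. The integral does not depend on $k$. A field defines a random vector $W$ modulo constants, and we may pin any one coordinate to zero. An EMTP₂ model gives the field $p(w)=e^{w_o}\lambda(w)$.

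All lemmas in Sections 2 and 3 hold for arbitrary fields. This will let us add vertices. Put
$$v_i(S)=\mathbb E(r_i^S)^2,\qquad a_{ij}(S)=\mathbb E\,r_i^Sr_j^S.$$
When a pair $i,j$ is fixed, we omit the argument $S=R=V\setminus\{i,j\}$. Thus $\rho_{ij}=a_{ij}/\sqrt{v_iv_j}$.

**Lemma 5.**

(a) Every field is log-concave.

(b) We have $r_i^S=W_i-m_i^S(W_S)$, where $m_i^S$ is nondecreasing and $m_i^S(x+t\mathbf 1)=m_i^S(x)+t$. In particular, $m_i^S$ is 1-Lipschitz in the sup norm.

(c) The quantity $a_{ij}(S)$ is nonnegative and nonincreasing in $S$, for $\emptyset\ne S\subseteq R$. Moreover, $a_{ij}=0$ exactly when $ij$ is not an edge.

(d) We have $a_{ij}\le\min(v_i,v_j)$, and $v_i\le\Gamma_{ik}$ for all $k\in R$. If $\rho_{ij}\ge\kappa$, then $a_{ij}\ge\kappa^2\max(v_i,v_j)$.

*Proof.* (a) Mollify $-\log p$. The Hessian of the result has nonpositive off-diagonal entries and zero row sums. It is therefore a graph Laplacian, hence positive semidefinite. Convexity passes to the limit. (This is the mechanism behind Murota's L-convexity [13].)

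(b) Let $m_i^S(x)$ be the mean of $w_i$ under the density proportional to $p(x,\cdot)$. It is nondecreasing by stochastic monotonicity and equivariant by translation invariance. The inequality $x\le x'+\|x-x'\|_\infty\mathbf 1$ then gives the Lipschitz bound.

(c) Pin a coordinate in $S$. By FKG, $a_{ij}(S)\ge0$, and for $S\subseteq S'\subseteq R$,
$$a_{ij}(S)-a_{ij}(S')=\mathbb E\operatorname{Cov}(m_i^{S'},m_j^{S'}\mid\mathcal F_S)\ge0.$$
By Hoeffding's covariance identity, two associated and uncorrelated variables are independent. So $a_{ij}=0$ is equivalent to conditional independence given $\mathcal F_R$. By continuity, this is equivalent to the factorization of $p$.

(d) Pin a coordinate in $R$. By (b),
$$a_{ij}=\mathbb E\operatorname{Cov}(m_i^{V\setminus i},W_j\mid\mathcal F_R)\le v_j,\tag{2}$$
and likewise $a_{ij}\le v_i$. Conditioning reduces variance, so $v_i\le\Gamma_{ik}$. Finally, $\rho_{ij}\ge\kappa$ gives $a_{ij}^2\ge\kappa^2v_iv_j\ge\kappa^2a_{ij}\max(v_i,v_j)$. ∎

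Residuals are nonlinear functions of $W$, so their moments need a separate argument.

**Lemma 6.** $\|r_i^S\|_4\le C\|r_i^S\|_2$.

*Proof.* Pin a coordinate in $S$. Let $Z$ collect the other coordinates in $S$, let $U=W_i$, and let $f$ be the log-concave density of $(Z,U)$. Introduce $T$ so that $(Z,U,T)$ has the log-concave density $e^t1\{t\le\log f(z,u)\}$.

Given $(Z,T)$, the variable $U$ is uniform on an interval whose length $\ell(Z,T)$ is a concave function. By Prékopa's theorem, $x\mapsto\mathbb P(\ell>x)$ is log-concave. It equals $1$ at zero and is at most $1/4$ at $2\|\ell\|_2$. It therefore decays exponentially on this scale, and $\|\ell\|_4\le C\|\ell\|_2$.

The interval contains the modes of $f(Z,\cdot)$. Let $u^*(Z)$ be the smallest mode. Then
$$\|r_i^S\|_4\le2\|U-u^*(Z)\|_4\le2\|\ell\|_4.$$
Finally, $\|\ell\|_2^2=12\,\mathbb E\operatorname{Var}(U\mid Z,T)\le12\|r_i^S\|_2^2$. ∎

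**Lemma 7.** For each $i$, at most $C\kappa^{-4}$ vertices $j$ have $\rho_{ij}\ge\kappa$.

*Proof.* Let $m=m_i^{V\setminus i}$. Almost everywhere, its partial derivatives are nonnegative and sum to one. Fix $j$ with $\rho_{ij}\ge\kappa$, and put $s^2=\mathbb E[r_j^2\mid\mathcal F_R]$. Apply (1) in one dimension to the conditional law of $W_j$. Together with (2) and Lemma 6, this gives
$$\kappa^2v_j\le a_{ij}\le C\,\mathbb E\big[s^2\,\mathbb E[(\partial_jm)^2\mid\mathcal F_R]^{1/2}\big]\le Cv_j(\mathbb E\,\partial_jm)^{1/2}.$$
Thus $\mathbb E\,\partial_jm\ge c\kappa^4$. Sum over $j$. ∎

## 3. Two inequalities obtained by adding vertices

We now compare the nonlinear quantity $a_{ij}$ with the variogram. Both proofs attach auxiliary vertices and apply Lemma 5(c) to the enlarged field.

**Proposition 8.** If $\rho_{ij}\ge\kappa$, then $a_{ij}\ge\theta\,\Gamma_{ij}$, where $\theta=c\kappa^{40}\le1$.

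*Proof.* Write $a=a_{ij}$, $r=(r_i,r_j)$ and $v=v_i+v_j$. By Lemma 5(d), $v\le2a/\kappa^2$. Add vertices $x,y$ with
$$W_x=W_i+tN_1,\qquad W_y=W_j+tN_2,$$
where $N_1,N_2$ are independent standard normal variables, independent of $W$. This multiplies $p$ by two translation-invariant MTP₂ Gaussian factors, so the result is a field. Hence
$$a_{ij}(R\cup\{x,y\})\le a_{ij}(\{x,y\}).\tag{3}$$

*The left side.* Given $\mathcal F_R$, observing the new vertices amounts to observing $O=r+t(N_1,N_2)$. Put $e(O)=\mathbb E[r\mid\mathcal F_R,O]$. The left side of (3) equals $a-\mathbb E\,e_ie_j$, which is at least $a-\frac12\mathbb E|e|^2$.

Given $\mathcal F_R$, take an independent copy $r'$ of $r$. Given also $r$ and $r'$, couple $O\sim N(r,t^2I)$ and $O'\sim N(r',t^2I)$ maximally. Then
$$\mathbb P(O\ne O')\le\mathbb E|r-r'|/t\le2\sqrt v/t.$$
Moreover, $O'$ is conditionally independent of $r$ given $\mathcal F_R$, so $\mathbb E\,r\cdot e(O')=0$. By the Hölder and Jensen inequalities and Lemma 6,
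$$\mathbb E|e|^2=\mathbb E\,r\cdot(e(O)-e(O'))\le2\|r\|_4^2\,\mathbb P(O\ne O')^{1/2}\le Cv(\sqrt v/t)^{1/2}.$$
Choose $t$ to be a large constant times $\sqrt v/\kappa^4$. Then the left side of (3) is at least $a/2$, and $t^2\le C\kappa^{-10}a$.

*The right side.* Put $N_-=(N_1-N_2)/\sqrt2$ and
$$D=W_x-W_y=W_i-W_j+\sqrt2\,tN_-,\qquad h=\mathbb E[N_-\mid D].$$
Since $N_1+N_2$ is independent of $D$, the two residuals are $-t(N_1-h/\sqrt2)$ and $-t(N_2+h/\sqrt2)$. Hence $a_{ij}(\{x,y\})=\frac12t^2\,\mathbb Eh^2$.

Let $q$ be the density of $D$. Differentiating the Gaussian convolution gives $h=-\sqrt2\,t\,q'(D)/q(D)$. The density $q$ is log-concave with variance at least $\Gamma_{ij}$, so
$$\mathbb E|h|=\sqrt2\,t\int|q'|=2\sqrt2\,t\max q\le Ct\,\Gamma_{ij}^{-1/2}.$$
Also $\mathbb Eh^4\le3$. By Hölder's inequality,
$$\mathbb Eh^2\le(\mathbb E|h|)^{2/3}(\mathbb Eh^4)^{1/3}\le C(t^2/\Gamma_{ij})^{1/3}.$$

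Now (3) gives $a\le Ct^{8/3}\Gamma_{ij}^{-1/3}$. Therefore $\Gamma_{ij}\le Ct^8/a^3\le C\kappa^{-40}a$. ∎

Lemma 5(c) gives $a_{ij}\le\operatorname{Cov}(W_i-W_k,W_j-W_k)$ for each $k\in R$. The next inequality replaces $W_k$ by an average. Conditioning on an average need not preserve total positivity. We instead attach a vertex that tracks the average, and show that attaching it barely changes the law of $W$.

**Proposition 9.** Let $K\subseteq R$ have $s\ge2$ elements, and suppose that $\Gamma_{kl}\le1$ for all $k,l\in K\cup\{i,j\}$. Put
$$\bar W=\frac1s\sum_{k\in K}W_k,\qquad \beta^2=\frac1{s^2}\sum_{k,l\in K}\operatorname{Cov}(W_k-\bar W,W_l-\bar W)^2.$$
Then
$$a_{ij}\le\operatorname{Cov}(W_i-\bar W,W_j-\bar W)+C\beta^{1/4}.$$

*Proof.* Both $a_{ij}$ and the covariance are at most one in absolute value, so we may assume that $\beta$ is small. After a deterministic shift, we may also assume that $W$ is centred.

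The vector $Z=s^{-1/2}(W_k-\bar W)_{k\in K}$ is log-concave on a subspace. It satisfies $\mathbb E|Z|^2\le1$ and $\|\operatorname{Cov}Z\|_{\rm HS}=\beta$. Put $\gamma=\beta^{-1/4}$ and $f=e^{-\gamma|Z|^2/2}$. By (1),
$$\operatorname{Var}f\le C\beta\gamma^2\,\mathbb E[|Z|^2f^2]\le C\beta^{1/2}\,\mathbb Ef^2.$$
The second inequality holds because $f^2$ is a decreasing function of $|Z|^2$, so the two are negatively correlated. Thus $\omega=f/\mathbb Ef$ satisfies
$$\|\omega-1\|_2\le C\beta^{1/4}.\tag{4}$$

Add a vertex $z$ by defining the field
$$\tilde p(w,w_z)\ \propto\ p(w)\exp\Big(-\frac\gamma{2s}\sum_{k\in K}(w_k-w_z)^2\Big)=p(w)\,f\,e^{-\gamma(w_z-\bar w)^2/2}.$$
Under $\tilde p$, the law of the original coordinates is reweighted by $\omega$, and $W_z-\bar W$ is an independent $N(0,1/\gamma)$ variable. The added factor involves neither $w_i$ nor $w_j$, so their conditional law given all other coordinates is unchanged.

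Lemma 5(c), applied to $\{z\}\subseteq R\cup\{z\}$, now gives
$$\mathbb E[\omega\,r_ir_j]\le\widetilde{\operatorname{Cov}}(W_i-W_z,W_j-W_z)=\widetilde{\operatorname{Cov}}(W_i-\bar W,W_j-\bar W)+\gamma^{-1}.$$
Under the original law, $r_i$, $r_j$, $W_i-\bar W$ and $W_j-\bar W$ all have fourth moments at most $C$. By (4) and Cauchy–Schwarz, removing the weight $\omega$ changes each side by at most $C\beta^{1/4}$. ∎

## 4. Proof of Theorem 2

We show that a strong neighbour of $i$ cannot belong to a large set of vertices that look alike in the variogram. Ramsey's theorem finds such a set in every long list.

Let $\varepsilon\le1/4$ be a sufficiently high fixed power of $\kappa$, and assume that $\hat\Gamma$ has relative error at most $\varepsilon$. Fix $i$, and call $j$ *strong* if $\rho_{ij}\ge\kappa$. Define
$$\hat\gamma=\min_{k\ne i}\hat\Gamma_{ik},\qquad b_i=16\hat\gamma/\theta,\qquad A=\{j\ne i:\hat\Gamma_{ij}\le2\hat\gamma/\theta\}.$$

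If $j$ is strong, Proposition 8 and Lemma 5(d) give $\theta\Gamma_{ij}\le\min_{k\ne i}\Gamma_{ik}$. Hence $j\in A$. Proposition 8 also gives
$$a_{ij}\ge\tfrac45\theta\hat\gamma=\theta^2b_i/20.\tag{5}$$
Since $\sqrt\Gamma$ is a metric, both $\Gamma$ and $\hat\Gamma$ are at most $b_i$ on $A\cup\{i\}$.

Give each pair $kl$ in $A\cup\{i\}$ the colour $\lfloor\hat\Gamma_{kl}/(\varepsilon b_i)\rfloor$. There are at most $q=\lfloor1/\varepsilon\rfloor+1$ colours. Put $s=\lceil\varepsilon^{-2}\rceil$. A *cluster* is a set $J\subseteq A$ of size $s+1$ such that all pairs within $J$ share one colour, and all pairs $ij$ with $j\in J$ share one colour.

**Claim.** A cluster contains no strong vertex.

Rescale so that $b_i=1$. Take $j\in J$ and $K=J\setminus\{j\}$. True variogram entries of the same colour differ by at most $3\varepsilon$. Thus $\Gamma_{KK}=g(\mathbf 1\mathbf 1^T-I)+E$, with $0\le g\le1$ and $|E_{kl}|\le3\varepsilon$. With $P=I-\mathbf 1\mathbf 1^T/s$, we obtain
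$$\beta=\frac{\|P\Gamma_{KK}P\|_{\rm HS}}{2s}\le\frac{\sqrt s+3\varepsilon s}{2s}\le2\varepsilon.$$
Also,
$$2\operatorname{Cov}(W_i-\bar W,W_j-\bar W)=\Big(\frac1s\sum_{k\in K}\Gamma_{ik}-\Gamma_{ij}\Big)+\Big(\frac1s\sum_{k\in K}\Gamma_{jk}-\frac1{s^2}\sum_{k,l\in K}\Gamma_{kl}\Big)\le6\varepsilon+\frac1s.$$
Proposition 9 gives $a_{ij}\le C\varepsilon^{1/4}$. For our choice of $\varepsilon$, this is less than $\theta^2/20$. By (5), the claim follows.

By the pigeonhole principle and the standard multicolour Ramsey bound, any $N_0=q^{q(s+1)+1}$ elements of $A$ contain a cluster. Start with the list $A$. While it has at least $N_0$ elements, take any $N_0$ of them, find a cluster among them by exhaustive search, and delete that cluster.

The final list $L_i$ contains every strong vertex and has fewer than $N_0\le\exp(\kappa^{-C})$ elements. For each $i$ there are at most $d$ searches, each of cost at most $\exp(\kappa^{-C})$. ∎

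## 5. Proof of Theorem 1

As in Bresler's algorithm for Ising models [14], we find a bounded superset of each neighbourhood and then prune it. By Lemma 7, we may assume that $\Delta\le C\kappa^{-4}$.

Let $\hat W$ be a uniformly chosen input vector, and put $D_T=\max_{k,l\in T}\sqrt{\Gamma_{kl}}$. Call the input *$\eta$-accurate* if, for each $T$ with $2\le|T|\le\Delta+1$, there is a coupling with
$$\mathbb P(|\hat W-W|_T>\eta D_T)\le\eta.$$
We first construct an algorithm that succeeds on every $\eta$-accurate input, where $\eta$ is a sufficiently high fixed power of $\kappa$. We then verify accuracy in cases (a) and (b).

### 5.1 Estimating residual variances

Let $i\notin S$, $1\le|S|\le\Delta$ and $k=\min S$. Put $U=W_i-W_k$ and $Z=(W_l-W_k)_{l\in S}$, and define $\hat U,\hat Z$ from $\hat W$ in the same way.

Let $\mu$ be a median of $\hat U$, and let $H=\eta^{-1/3}$. For $t>0$, let $[\cdot]$ denote projection onto $[\mu-Ht,\mu+Ht]$. Define
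$$\hat v_t(i,S)=\min_f\mathbb E\big([\hat U]-f(\hat Z)\big)^2,$$
where $f$ ranges over functions that are 1-Lipschitz in the sup norm. This is a convex quadratic program in the $n$ fitted values.

**Lemma 10.** If the input is $\eta$-accurate, $\eta\le c$ and $D_{S\cup\{i\}}\le4t$, then
$$|\hat v_t(i,S)-v_i(S)|\le C\eta^{1/3}t^2.$$

*Proof.* Rescale so that $t=1$. Accuracy and Chebyshev's inequality give $|\mu-\mathbb EU|\le C$. Hence
$$\mathbb E(U-[U])^2\le H^{-2}\,\mathbb E(U-\mu)^4\le CH^{-2}.$$
By Lemma 5(b), $\sqrt{v_i(S)}$ is the $L^2$ distance from $U$ to the set of 1-Lipschitz functions of $Z$. This distance is at most $4$. Replacing $U$ by $[U]$ therefore changes its square by at most $C/H$.

For a clipped response, we may restrict $f$ to take values in the clipping interval. The loss $([u]-f(z))^2$ is then bounded by $4H^2$ and is $8H$-Lipschitz. By the coupling, its true and empirical means differ by at most $CH^2\eta$, uniformly in $f$. Both errors are $O(\eta^{1/3})$. ∎

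### 5.2 The algorithm

**Step 1: estimate the variogram.** For $i<k$, let $t$ be the interquartile range of $\hat W_i-\hat W_k$, and put $\hat\Gamma_{ik}=\hat\Gamma_{ki}=\hat v_t(i,\{k\})$.

The density of $W_i-W_k$ is at most $\Gamma_{ik}^{-1/2}$, so accuracy gives $t\ge(\frac12-3\eta)\sqrt{\Gamma_{ik}}$. Chebyshev's inequality gives $t\le C\sqrt{\Gamma_{ik}}$. By Lemma 10, $\hat\Gamma$ has relative error at most $C\eta^{1/3}$.

**Step 2: screen.** Compute the lists $L_i$ and scales $b_i$ of Section 4. Then $N(i)\subseteq L_i$.

**Step 3: prune.** Put $g_i=\kappa^2\theta^2b_i/20$. Compute $\hat v_{\sqrt{b_i}}(i,S)$ for all nonempty $S\subseteq L_i$ with $|S|\le\Delta$. Output a smallest set whose value is within $g_i/2$ of the minimum.

To verify Step 3, let $\sigma^2=v_i(V\setminus i)$. The conditional density of $W_i$ given the other coordinates does not depend on any non-neighbour. So $m_i^{V\setminus i}$ depends only on $W_{N(i)}$. Its equivariance forces $N(i)\ne\emptyset$. It follows that $v_i(S)=\sigma^2$ whenever $S\supseteq N(i)$.

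Suppose instead that $S$ omits some $j\in N(i)$. In the notation for the pair $i,j$, we have $v_i(S)\ge v_i$, while
$$\sigma^2\le\mathbb E\big(r_i-(a_{ij}/v_j)r_j\big)^2=(1-\rho_{ij}^2)v_i.$$
By Lemma 5(d) and (5),
$$v_i(S)-\sigma^2\ge\kappa^2v_i\ge\kappa^2a_{ij}\ge g_i.$$
For our choice of $\eta$, Lemma 10 makes every estimation error smaller than $g_i/4$. The sets within $g_i/2$ of the minimum are therefore exactly those containing $N(i)$, and the output is $N(i)$.

Step 3 solves at most $d\exp(\kappa^{-C})$ quadratic programs. This gives the stated running time.

### 5.3 Accuracy of exact exceedances

Fix $T$, pin one of its coordinates, and rescale so that $D_T=1$. There remain at most $\Delta$ coordinates, each with variance at most one. The cube of half-width $\sqrt{2\Delta/\eta}$ about their mean has probability at least $1-\eta/2$. Divide it into cells of side at most $\eta$. Counting the exterior as one cell, there are $M\le(C\Delta/\eta)^{2\Delta}$ cells.

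The total variation distance between the empirical and true cell probabilities has mean at most $\sqrt{M/n}$. If $n\ge16M/\eta^2$, McDiarmid's inequality shows that it exceeds $\eta/2$ with probability at most $e^{-n\eta^2/8}$. Otherwise, a maximal coupling of the cells gives the required coupling of $\hat W$ and $W$.

A union bound over at most $d^{\Delta+1}$ sets $T$, together with $\Delta\le C\kappa^{-4}$, proves (a).

### 5.4 Accuracy of ranks

Put $q=n/N$, $\eta'=c\eta/\Delta$ and $\zeta=\eta'\min(1,\min_{k\ne l}\sqrt{\Gamma_{kl}})$. The hypothesis gives $B(q)<\zeta$.

Let $G_j$ be the empirical distribution function of the $N$ uniform variables $e^{-\xi_j}$. The transformed entries are $-\log G_j(e^{-\xi_j})$. The process $G_j(u)/u$ is a reverse martingale in $u$. Doob's inequality and the Chernoff bound give
$$\mathbb P\Big(\sup_{\zeta q\le u\le1}|G_j(u)/u-1|>\zeta\Big)\le2e^{-n\zeta^3/3}.$$
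Outside these $d$ events, two things hold.

* For each $j$, the transformed entry is within $2\zeta$ of $\xi_j$ in all but $2\zeta n$ rows.
* The selected rows differ in at most $\zeta n$ rows from the set $I$ of rows with $\xi_o>-\log q$. In particular, $|I|\ge n/2$.

Conditionally on $I$, its rows are independent samples from the law of $\xi$ given $\xi_o>-\log q$. For a fixed $T$, couple these rows independently with copies of $W$, using $B(q)<\zeta$. By Hoeffding's inequality, except with probability $e^{-2|I|\zeta^2}$, at most a fraction $2\zeta$ of the pairs are more than $\zeta$ apart on $T$. Section 5.3, with $\eta'$ in place of $\eta$, applies to these copies of $W$.

Compose the couplings. The resulting error is at most $5\zeta+\eta'D_T\le\eta D_T$, outside a set of mass at most $C\Delta\eta'\le\eta$. A union bound over $T$ proves (b). ∎

## 6. Proof of Theorem 3

The exponential variable $E$ carries no information about the model, so we may assume that $W$ is observed.

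### 6.1 The term exponential in the degree

We use a random-sign mixture, as in lower bounds for conditional independence testing [15]. The additional work is to preserve total positivity and the marginal normalization.

**The base model.** Take a set $S\ni o$ of size $s=\Delta-2\ge3$ and two further vertices $i,j$. Join all pairs in $S\cup\{i,j\}$ except $ij$. Attach the remaining vertices as a path starting at $o$. Let
$$p_0(w)\propto\exp\Big(-\tfrac12\sum_{kl\text{ edge}}(w_k-w_l)^2\Big).$$
Every edge has partial correlation at least $1/\Delta$.

Let $\bar W$ be the average over $S$. Under $p_0$, the variables $A_i=W_i-\bar W$ and $A_j=W_j-\bar W$ are independent $N(0,1/s)$ variables, independent of $\mathcal F_R$. Modulo constants, $W_S$ consists of independent $N(0,1/\Delta)$ variables. Put $u=(W_l-W_o)_{l\in S\setminus o}\in\mathbb R^{s-1}$. Its density is at most $\Delta^{(s-1)/2}$.

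**The perturbations.** Let $h=\kappa^{1/5}$, and partition $\mathbb R^{s-1}$ by the grid $h\mathbb Z^{s-1}$. Swapping the first two coordinates pairs up the cells, apart from those it fixes. Give the two cells of each pair opposite signs $\sigma$, uniformly and independently across pairs. Set $\sigma=0$ on fixed cells.

Choose a smooth 1-periodic function $\psi:\mathbb R\to[0,1]$ that vanishes near $\mathbb Z$, equals one at distance at least $1/(100\Delta)$ from $\mathbb Z$, and satisfies $|\psi'|\le C\Delta$ and $|\psi''|\le C\Delta^2$. Put
$$f_\sigma(u)=\sigma(\text{cell of }u)\prod_l\psi(u_l/h).$$
The function $F=f_\sigma^2$ does not depend on $\sigma$.

Each $u_l$, and also $u_1-u_2$, is $N(0,2/\Delta)$, and $h\sqrt\Delta$ is small. So each event $\psi(u_l/h)\ne1$ has probability at most $1/(25\Delta)$, and the fixed cells have total probability at most $h\sqrt\Delta$. Hence $\mathbb EF\ge1/2$.

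With $\epsilon=ch^2\Delta^{-4}$, define
$$p_\sigma=p_0\,(1+\epsilon f_\sigma\tanh A_i)(1+\epsilon f_\sigma\tanh A_j),$$
$$p_*=p_0\,(1+\epsilon^2F\tanh A_i\tanh A_j).$$
Since $\tanh$ is odd, these are probability densities, and all of them give $u$ the same law.

**Total positivity.** The logarithms of the perturbations have mixed second derivatives at most $C\epsilon\Delta^4/h^2\le1$ in absolute value. On every base edge, the mixed derivative of $\log p_0$ equals one. The only other pair that can be affected is $ij$. There the mixed derivative is zero for $\log p_\sigma$, while
$$\partial_i\partial_j\log p_*=\frac{\epsilon^2F\operatorname{sech}^2A_i\operatorname{sech}^2A_j}{(1+\epsilon^2F\tanh A_i\tanh A_j)^2}\ge0.$$
So all these functions are fields.

**Edge strengths.** The density ratios to $p_0$ are uniformly $1+O(\epsilon)$. The variance of any linear combination of the two residuals of a pair is a minimum mean squared prediction error. It therefore changes by a factor $1+O(\epsilon)$. By polarization, partial correlations change by $O(\epsilon)$. So the base edges keep partial correlation at least $1/(2\Delta)\ge\kappa$.

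Under $p_\sigma$, the edge $ij$ is absent. Under $p_*$, the residuals of this pair are $A_i$ and $A_j$, and
$$\rho_{ij}=s\epsilon^2\,\mathbb EF\,(\mathbb E A_i\tanh A_i)^2\ge c\epsilon^2/\Delta\ge c\kappa^{4/5}\Delta^{-9}\ge\kappa.$$
All degrees are at most $\Delta$.

**Normalization.** The numbers $\mathbb Ee^{W_k-W_o}$ are the same in all these models. For $p_*$, and for $k\notin\{i,j\}$, this follows by integrating out the odd factors. For $p_\sigma$ and $k\in\{i,j\}$, the remaining correction is a multiple of $\mathbb E[f_\sigma(u)e^{\bar W-W_o}]$. This vanishes by antisymmetry under the swap.

A single deterministic shift therefore makes all these numbers equal to one. After this shift, $\lambda(y)=e^{-y_o}p(y)$ belongs to $\mathcal M(d,\Delta,\kappa)$ for each of our fields $p$.

**Indistinguishability.** Draw $\sigma$ at random and then take $n$ samples from $p_\sigma$. Condition on the $n$ values of $u$. If they lie in distinct orbits of cells under the swap, their signs are independent. Since $\mathbb E_\sigma p_\sigma=p_*$, the conditional law of the sample is then exactly its conditional law under $p_*$.

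The total variation distance between the two experiments is therefore at most the collision probability, which is at most
$$n^2(h\sqrt\Delta)^{s-1}\le n^2\kappa^{(\Delta-3)/6}\le n^2\kappa^{\Delta/15}.$$
If $n\le\frac12\kappa^{-\Delta/30}$, this is at most $1/4$. Any procedure then misclassifies the edge $ij$ with probability at least $3/8$ in one of the experiments. This proves (a).

### 6.2 The logarithmic term

Label the vertices so that $o=1$. Start from the Hüsler–Reiss model whose precision matrix is the unit-weight Laplacian of the path $1,\dots,d$. For each $k\le d-2$, form an alternative by adding the edge $\{k,k+2\}$ with weight $3\kappa$. All weighted degrees are at most three, so each alternative belongs to $\mathcal M(d,3,\kappa)$.

In these models $W$ is Gaussian with $\mathbb EW_l=-\Gamma_{1l}/2$. Under the path model, successive increments are independent $N(-\frac12,1)$ variables. The $k$th alternative changes only the joint law of the two increments spanned by the new edge. It changes their mean and covariance by $O(\kappa)$. Its Kullback–Leibler divergence from the path model is therefore $O(\kappa^2)$.

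Fano's inequality gives $\frac23\log(d-2)\le Cn\kappa^2+\log2$, which proves (b). ∎

## 7. Proof of Theorem 4

Forward–backward selection is classical; see [16] for an analysis under eigenvalue conditions. The use of positivity in greedy Gaussian selection, and the variance bound after the first move, follow [8]. The new point is that deletions keep the number of false variables small enough for the missing signal to dominate the noise.

### 7.1 Preliminaries

The precision matrix $\Omega$ of any margin of an MTP₂ Gaussian has nonpositive off-diagonal entries. With $D=\operatorname{diag}\Omega$, and with $|x|$ taken coordinatewise, we have $x^T\Omega x+|x|^T\Omega|x|\le2x^TDx$. Hence
$$0\prec\Omega\preceq2D.\tag{6}$$

The algorithm is invariant under rescaling of coordinates, so assume that the full precision matrix $\Theta$ has unit diagonal. Fix $i$ and let $S=N(i)$. After centring,
$$X_i=a\cdot X+\xi,$$
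where $a$ is supported on $S$, $a_j\ge\kappa$ for $j\in S$, and $\xi\sim N(0,1)$ is independent of the other coordinates. By (6), $\|I-\Theta\|_{\rm op}\le1$. Thus $|a|^2\le1$ and $|S|\le\kappa^{-2}$. We take $C_2\ge400C_1$, so that $\tau\le\kappa^2/400$.

Fitting an intercept is equivalent to having $n-1$ centred samples. Write $\mathbf X$ and $\boldsymbol\xi$ for these data. Normalize inner products and $Q$ by $n-1$. Let $P_T$ be the projection onto the span of the columns in $T$.

For large $C_1$, the following two statements hold with probability at least $1-\delta$.

* **(E1)** Every $b$ with at most $140/\tau$ nonzero entries satisfies
$$\tfrac12\operatorname{Var}(b\cdot X)\le\|\mathbf Xb\|^2\le2\operatorname{Var}(b\cdot X).$$
* **(E2)** For every $i$ and every $T\subseteq V\setminus i$, the vector $z=(P_{T\cup S}-P_{T\cap S})\boldsymbol\xi$ satisfies
$$\|z\|^2\le\tau|T\triangle S|/300.$$

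For (E1), the standard singular value bound for Gaussian matrices gives failure probability $2e^{-cn}$ for each support. There are at most $d^{140/\tau}\le e^{140n/C_1}$ supports to consider.

For (E2), condition on all columns other than $i$. Then $(n-1)\|z\|^2$ is chi-squared with at most $k=|T\triangle S|$ degrees of freedom. For $k\ge1$, the bound fails with probability at most $(\delta/d)^{4k}$. There are at most $d^{k+1}$ choices of $(i,T)$, and we sum over $k$.

Assume both statements from now on. For a set $T$ with $|T|\le130/\tau$, put
$$m=|S\setminus T|,\qquad f=|T\setminus S|,\qquad u=(I-P_T)\mathbf Xa,\qquad g=\|u\|^2.$$
The regression residual is $r=u+(I-P_T)\boldsymbol\xi$, and $Q=Q(T)=\|r\|^2$. Since $\operatorname{Var}(X_i\mid X_T)=1+\operatorname{Var}(a\cdot X\mid X_T)$, (E1) gives
$$\max(1/2,\,g/4)\le Q\le2g+4.\tag{7}$$

### 7.2 Deletions control the false variables

We claim that if no deletion is available at $T$, then
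$$f\le9m+\frac{32g}{\tau Q}.\tag{8}$$

Let $\Omega$ be the precision matrix of $X_{T\cup S}$. By the Schur complement formula, the precision matrix of $X_T$ is $\Omega_{TT}-B$, where $0\preceq B\preceq\Omega_{TT}$ and $B$ has rank at most $m$. By (6), $\sum_{j\in T}B_{jj}/\Omega_{jj}\le2m$. So all but at most $4m$ indices $j\in T$ satisfy
$$\operatorname{Var}(X_j\mid X_{T\setminus j})=(\Omega_{jj}-B_{jj})^{-1}\le2/\Omega_{jj}.$$
Let $\hat\beta$ be the least squares coefficients on $T$. For each such index, the absence of a deletion and (E1) give
$$\tau Q\le Q(T\setminus j)-Q(T)=\hat\beta_j^2\,\|(I-P_{T\setminus j})\mathbf X_j\|^2\le4\hat\beta_j^2/\Omega_{jj}.$$

Define $b$, supported on $T\cup S$, by
$$\mathbf Xb=\mathbf X\hat\beta-\mathbf Xa-P_{T\cap S}\boldsymbol\xi=-u+(P_T-P_{T\cap S})\boldsymbol\xi.$$
Then $b_j=\hat\beta_j$ on $T\setminus S$, and orthogonality gives $\|\mathbf Xb\|^2\le g+\|z\|^2$. By (6) and (E1),
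$$\sum_{j\in T\setminus S}\hat\beta_j^2/\Omega_{jj}\le2\operatorname{Var}(b\cdot X)\le4(g+\|z\|^2).$$
Combining these bounds with (E2),
$$(f-4m)\tau Q\le16g+16\tau(m+f)/300.$$
Since $Q\ge1/2$, this implies (8).

By (7) and (8), a set with no available deletion has size at most $10|S|+128/\tau\le129/\tau$. Additions occur only at such sets. By induction, every set visited by the algorithm has size at most $130/\tau$, so our estimates apply throughout.

### 7.3 The algorithm can stop only at $S$

Suppose it stops at $T$. For $j\in S\setminus T$, put $s_j^2=\operatorname{Var}(X_j\mid X_T)\ge1$. Conditional covariances are nonnegative, so
$$m\kappa^2\le\sum_{j\in S\setminus T}a_j^2s_j^2\le\operatorname{Var}(a\cdot X\mid X_T)\le2g.\tag{9}$$
Together with $m\le\kappa^{-2}$ and (7), this gives $mQ\le10g/\kappa^2$.

No addition is available, so for $j\in S\setminus T$,
$$\langle r,\mathbf X_j\rangle^2=\big(Q(T)-Q(T\cup j)\big)\,\|(I-P_T)\mathbf X_j\|^2\le4\tau Qs_j^2.$$
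By Cauchy–Schwarz and (9),
$$\langle r,u\rangle=\sum_{j\in S\setminus T}a_j\langle r,\mathbf X_j\rangle\le\sqrt{8\tau Qmg}\le g\sqrt{80\tau/\kappa^2}\le g/\sqrt5.$$

On the other hand, (E2), (7), (8) and (9) give
$$\|z\|^2\le(10\tau m+64g)/300\le g/4.$$
The vector $u$ lies in the range of $P_{T\cup S}-P_{T\cap S}$. Therefore
$$\langle r,u\rangle=g+\langle z,u\rangle\ge g/2.$$
The two bounds force $g=0$. Then (9) gives $m=0$ and (8) gives $f=0$, so $T=S$.

### 7.4 The number of moves

For $j\in S$,
$$\operatorname{Var}(X_i\mid X_j)^{-1}=\min\{x^T\Theta x:x_i=1,\ x_j=0\}.$$
Replacing $x$ by $|x|$ shows that the minimum is attained at some $x\ge0$. At that point, $x^T\Theta x\ge(\Theta x)_j^2\ge\kappa^2$. Thus $Q\le2/\kappa^2$ after the first move. This bound also holds if $S=\emptyset$.

Every move decreases $\log Q(T)+\frac32\tau|T|$ by at least $\tau/2$, and this quantity is at least $-\log2$. The number of moves is therefore $O(\tau^{-1}\log(2/\kappa))=O(n\log n)$.

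### 7.5 Hüsler–Reiss models

In an EMTP₂ Hüsler–Reiss model, $\Theta$ is a graph Laplacian [1]. For each $k$, the observable vector $(W_l-W_k)_{l\ne k}$ is Gaussian, and its precision matrix is $\Theta$ with row and column $k$ deleted. It is therefore MTP₂, with partial correlations $\rho_{ij}$ for $i,j\ne k$.

Apply the Gaussian result for three distinct values of $k$, each with failure probability $\delta/3$. Every pair of vertices avoids at least one of these values, so the union of the three recovered graphs is $G$. ∎
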